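# Log-Concave Sampling at the Accelerated Rates of Convex Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider sampling from a strongly log-concave density on $\mathbb R^p$, with Wasserstein error $\varepsilon\sqrt{p/m}$, from a cold start. We prove that this task has the query complexity of accelerated convex optimization, up to a factor polynomial in $1/\varepsilon$ and in the logarithms of the other parameters. With this factor omitted, the cost is $\sqrt{\varkappa_\infty}\wedge p$ gradients, or $p\sqrt{\varkappa_{\sf av}}$ partial derivatives, where $\varkappa_{\sf av}$ is the average condition number. For a sum of $n$ functions, it is $n+\sqrt{n\varkappa_{\sf rms}}$ component gradients if the components are convex, and $n+n^{3/4}\sqrt{\varkappa_{\sf rms}}$ otherwise. All these bounds follow from one reduction of sampling to a dimension-free number of convex programs that inherit the structure of the potential. Its main ingredient is a preconditioner built in $O(\log\log\varkappa_\infty)$ proximal steps and never formed as a matrix.

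## 1. Introduction

Much of Bayesian computation comes down to two operations on a potential $f:\mathbb R^p\to\mathbb R$: finding its minimizer, and drawing from the density $\pi\propto e^{-f}$. When $f$ is $m$-strongly convex, the cost of the first is well understood. Accelerated methods depend on the square root of a condition number. If the oracle returns partial derivatives, or gradients of the terms of a sum, this condition number is an average and not a maximum.

Guarantees for sampling are weaker. It is customary to ask for a Wasserstein error of at most $\varepsilon\sqrt{p/m}$, a normalization under which the minimizer alone achieves $\varepsilon=1$. Dalalyan and Karagulyan [13] showed that Langevin Monte Carlo reaches this error in about $\varkappa_\infty\vee(\varkappa_{\sf av}/\varepsilon^2)$ steps. For finite sums, they obtained $\varkappa_{\sf rms}^2/\varepsilon^2$ stochastic-gradient steps. They asked how far the role of average smoothness extends to other algorithms.

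Behind this question lies a more basic one: can sampling match the dependence on the conditioning attained in optimization, with no power of the dimension in exchange? The obstacle is that accelerated methods accumulate errors, while a sampler must inject noise at every step.

This paper gives a positive answer. We apply acceleration only inside deterministic convex programs, which can be solved to high precision. The noise enters through an outer Langevin chain, whose length is made almost independent of the conditioning by a suitable metric.

### 1.1. Contributions and overview

Our first contribution, Theorem 1, transfers five rates of convex optimization to sampling. They cover accelerated gradient descent, cutting planes, accelerated coordinate descent, and accelerated variance reduction with convex or nonconvex components.

Our second contribution, Theorem 2, is the algorithm behind these rates. It achieves a Kullback–Leibler error of $\varepsilon^2p$ in $\mathrm{poly}(\log\varkappa_\infty,1/\varepsilon)$ proximal steps, in any dimension. Its metric is found by a matrix analogue of bisection. Each round uses two Hessians and multiplies the logarithm of the remaining conditioning by about $3/4$, outside a subspace of small dimension.

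The two results are linked by the small number of rounds. Unrolling them expresses the metric through polylogarithmically many copies of $f$. Every step of the sampler is then a convex program with the same coordinate-wise and finite-sum structure as $f$.

The results concern oracle complexity in exact arithmetic. The polynomial in $1/\varepsilon$ and $\log\varkappa_\infty$ has a large degree, which we have not optimized. They do not supersede samplers whose cost is logarithmic in the precision.

### 1.2. Related work

Nonasymptotic bounds for Langevin Monte Carlo modeled on gradient descent appear in [12, 14], and were sharpened in [13, 26]. In our normalization they are dimension-free, but at least linear in $\varkappa_\infty$. To our knowledge, all earlier bounds that are sublinear in $\varkappa_\infty$ contain a power of $p$. The table in [31] lists $\sqrt{\varkappa_\infty}\,p^{1/4}$ from a warm start and $\sqrt{\varkappa_\infty}\,p$ from a cold start; see also [10]. For bounded condition numbers, $p^{o(1)}$ queries suffice in total variation [24], a result extended in [16]. Coordinate-wise and finite-sum samplers are analyzed in [6] and [9].

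Implicit Langevin schemes have been proposed for ill-conditioned targets [18, 19], and Hessian metrics have a long history in MCMC [15]. Our analysis of one Langevin step follows the variational arguments of [7, 14].

The geometric input is Pisier's theorem on regular $M$-ellipsoids [27]. Algorithms for constructing $M$-ellipsoids were developed for volume computation [11]; ours is different, and uses Pisier's ellipsoid only in the analysis. Bounding Hessian determinants through a gradient map, as in Lemma 1, is related to [5]. Lemma 3 adapts the argument of Rogers and Shephard [28]; compare [4]. We also use parallel sums of matrices [3], Gaussian sampling by perturbation [25], and quadrature for matrix square roots [17].

### 1.3. Organization of the paper

Section 2 states the results and describes the algorithm. Section 3 proves Theorem 2, and Section 4 deduces Theorem 1. Section 5 treats generalized linear models and Section 6 concludes. The proofs of the lemmas are in Section 7.

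### 1.4. Notation and conventions

The letter $c$ denotes positive universal constants that may change from line to line. We assume that $f\in C^2(\mathbb R^p)$ and
$$
mI\preceq\nabla^2f\preceq M_\infty I,\qquad m>0.\tag{1}
$$
The minimizer of $f$ is $\theta_*$. As in [13], we set $M_j=\sup\partial^2_{jj}f$ and
$$
\varkappa_\infty=\frac{M_\infty}m,\qquad \varkappa_{\sf av}=\frac1{pm}\sum_{j=1}^pM_j,\qquad \kappa_2=\frac{M_2}{m^{3/2}},
$$
where $M_2$ is the Lipschitz constant of $\nabla^2f$ in operator norm. We write $\varkappa=\varkappa_\infty\vee3$. If $f=\sum_{i=1}^nf_i$ and $\nabla f_i$ is $L_i$-Lipschitz, we set
$$
\bar\varkappa=\frac1m\sum_iL_i\ \le\ \varkappa_{\sf rms}=\frac1m\Big(n\sum_iL_i^2\Big)^{1/2}.
$$

For positive definite matrices, $\|v\|_G^2=v^\top Gv$, and $G:H=(G^{-1}+H^{-1})^{-1}$ is the parallel sum. It is monotone in both arguments, and
$$
\|v\|^2_{G:H}=\min_{v'+v''=v}\big\{\|v'\|_G^2+\|v''\|_H^2\big\}.
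$$
The Moreau envelope of a convex function $g$ is $g_\Sigma(y)=\min_x\{g(x)+\frac12\|x-y\|^2_{\Sigma^{-1}}\}$. We write $Z(g)=\int e^{-g}$, and $\mathcal H(\mu)=\int\mu\log\mu$ for a density $\mu$. Random vectors stand for their laws in $\mathcal H$, $\mathrm{KL}$ and $\mathsf W_2$.

Finally, $B=\{v:\|v\|^2\le p\}$, $B_G=\{v:\|v\|_G^2\le p\}$, and $\mathsf N(S,S')$ is the least number of translates of $S'$ that cover $S$.

## 2. Accelerated upper bounds for sampling

### 2.1. The main result

We consider five settings, each with its rate $\mathsf Q$ from convex optimization. The last column lists earlier cold-start bounds for fixed $\varepsilon$, without logarithmic factors. Those of [6, 9, 20] and those tabulated in [31] hold at much higher precision than ours.

| | Oracle | $\mathsf Q$ | Earlier sampling bounds |
|---|---|---|---|
| (a) | $\nabla f$ | $\sqrt{\varkappa_\infty}$ | $\varkappa_\infty$ [13, 14]; $\sqrt{\varkappa_\infty}\,p$, see [31] |
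| (b) | $\nabla f$ | $p$ | $p^{7/2}$ function values [20] |
| (c) | $\partial_jf$ | $\sum_j\sqrt{M_j/m}\le p\sqrt{\varkappa_{\sf av}}$ | $p\max_jM_j/m$ Gibbs updates [6] |
| (d) | $\nabla f_i$, with $f_i$ convex | $n+\sqrt{n\bar\varkappa}$ | $n+\varkappa_{\sf rms}^2$ [13]; $n+\bar\varkappa\sqrt{np}$ for equal $L_i$ [9] |
| (e) | $\nabla f_i$, no convexity of $f_i$ | $n+n^{3/4}\sqrt{\bar\varkappa}$ | $n+\varkappa_{\sf rms}^2$ [13] |

The algorithms know the constants of Section 1.4, or upper bounds on the smoothness constants.

**Theorem 1.** *Let $f$ satisfy (1), with $M_2<\infty$. Let a point $\theta_0$ with $\|\theta_0-\theta_*\|\le\varepsilon_0\sqrt{p/m}$ be given, and let $\varepsilon\in(0,1/2]$. In each of the settings (a)–(e), there is a randomized algorithm whose output $\vartheta$ satisfies $\mathsf W_2(\vartheta,\pi)\le\varepsilon\sqrt{p/m}$, and whose expected number of queries is at most*
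$$
\mathsf Q\cdot\Big(\frac{\log\varkappa}{\varepsilon}\Big)^{c}\log^3(3+p+\kappa_2+\varepsilon_0).
$$

The constant $M_2$ serves only to set the precision of the inner solvers and of finite differences, and it enters logarithmically. In setting (c), the global smoothness constant also enters only through a logarithm.

### 2.2. Comparison with optimization

A sampler cannot be cheaper than the corresponding optimizer. Indeed, $\mathbf E_\pi\|X-\theta_*\|^2\le p/m$. So a sampler with $\varepsilon=1/2$ and $\varepsilon_0=3$ returns a point whose root mean square distance to $\theta_*$ is at most half the initial radius. Replacing $f$ by $s^{-2}f(s\,\cdot)$ changes this radius arbitrarily and preserves $m$, $M_\infty$, $M_j$ and $L_i$.

Improving any of the rates $\mathsf Q$ by a polynomial factor would therefore improve the corresponding rate in optimization. Matching optimization lower bounds are known, in the relevant ranges of dimension, for $\sqrt{\varkappa_\infty}\wedge p$ [22], for (d) [29], and for (e) among linear-span methods [30]. We prove no new lower bound here.

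### 2.3. The algorithm and its error

The algorithm has one parameter, an integer $\Lambda\ge80$. Set
$$
J=\lceil\log_{4/3}\log\varkappa\rceil,\qquad R_l=(3\Lambda)^4\varkappa^{(3/4)^l},\qquad a_l=R_l^{1/4},
$$
$$
r=\Lambda,\qquad h=\Lambda^{-10},\qquad T=\Lambda^{19}.
$$

**Stage 1: the metric.** Start from $G_0=mI$. For $l=0,\dots,J-1$, draw $\xi\sim\mathcal N(0,G_l^{-1})$ and compute
$$
(x,x')=\arg\min\Big\{f(x)+f(x')+\tfrac12\|x-x'-\xi\|^2_{G_l}\Big\},\tag{2}
$$
$$
H_l=\nabla^2f(x):\nabla^2f(x'),\qquad G_{l+1}=a_l^{-1}G_l+H_l:(a_lG_l).\tag{3}
$$
Thus $G_{l+1}$ is a version of $H_l$ clipped to within a factor of about $a_l$ of $G_l$. Put $G=G_J$.

**Stage 2: the chain.** On $(\mathbb R^p)^r$, define
$$
F(\mathbf x)=\sum_{i=1}^rf(x_i),\qquad \boldsymbol\Sigma=h\,I_r\otimes G^{-1}+\frac1{mr}\mathbf 1\mathbf 1^\top\otimes I_p.
$$
Start from $\mathbf X_0=(\theta_*,\dots,\theta_*)$. With independent $\boldsymbol\xi_t\sim\mathcal N(0,\boldsymbol\Sigma)$, iterate
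$$
\mathbf Y_t=\mathbf X_{t-1}+\sqrt2\,\boldsymbol\xi_t,\qquad
\mathbf X_t=\arg\min_{\mathbf x}\Big\{F(\mathbf x)+\tfrac12\|\mathbf x-\mathbf Y_t\|^2_{\boldsymbol\Sigma^{-1}}\Big\}.\tag{4}
$$
The output $\vartheta$ is the first particle of $\mathbf X_\tau$, where $\tau$ is uniform on $\{1,\dots,T\}$.

The second term of $\boldsymbol\Sigma$ lets all the particles move together in large steps. It is needed because $G$ may be far too large in a few directions.

**Theorem 2.** *If $f$ satisfies (1), then*
$$
\mathrm{KL}(\vartheta\,|\,\pi)\le c\,p\,\frac{\log^2\varkappa}{\Lambda^{1/5}}.
$$
*The bound remains valid if the update of $G_l$ uses, in place of $H_l$, any positive definite $\widetilde H_l$ such that $\frac12H_l\preceq\widetilde H_l\preceq2H_l$ with probability at least $1-1/\Lambda$. Here each Gaussian vector is understood to have its stated law conditionally on the past.*

Talagrand's inequality gives $\mathsf W_2^2(\vartheta,\pi)\le\frac2m\mathrm{KL}(\vartheta|\pi)$. Hence
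$$
\Lambda=\big\lceil(c\,\varepsilon^{-1}\log\varkappa)^{10}\big\rceil\quad\Longrightarrow\quad\mathsf W_2(\vartheta,\pi)\le\frac\varepsilon2\sqrt{p/m}.\tag{5}
$$

## 3. A geometric proof of Theorem 2

The proof uses three lemmas, whose proofs are postponed to Section 7. We may assume that $\theta_*=0$ and $f(0)=0$.

### 3.1. The metric

Define
$$
\phi(v)=\min_{x-x'=v}\{f(x)+f(x')\},\qquad K=\{f\le p\},\qquad D=\{\phi\le p\}.
$$
The function $\phi$ is even and convex, and $\phi(0)=0$. By the implicit function theorem it is $C^2$, with $\nabla^2\phi(v)=\nabla^2f(x):\nabla^2f(x')$ at the minimizing pair. In particular, $\frac m2I\preceq\nabla^2\phi\preceq\frac{\varkappa m}2I$, and
$$
K\subset D\subset K-K,\qquad \frac2{\sqrt{\varkappa m}}B\subset D\subset\frac2{\sqrt m}B.\tag{6}
$$
In (2)–(3), $H_l$ is the Hessian of $\phi$ at the minimizer of $\phi(v)+\frac12\|v-\xi\|^2_{G_l}$.

We use Pisier's theorem [27, Chapter 7] in the following form. *For every origin-symmetric convex body $D\subset\mathbb R^p$, there is an ellipsoid $E=C^{1/2}B$, with $C\succ0$, such that*
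$$
\max\big\{\mathsf N(D,tE),\ \mathsf N(E,tD),\ \mathsf N(D^\circ,tE^\circ)\big\}\le e^{cp/t}\quad\text{for all }t\ge1,\tag{7}
$$
*where $^\circ$ denotes the polar body.* Fix such a matrix $C$ for our $D$.

We shall show that $G$ is comparable to $C^{-1}$ in most directions. For symmetric matrices, let $\mathsf n(P,Q)$ be the number of positive eigenvalues of $P-Q$. This number is invariant under congruence and satisfies
$$
\mathsf n(P,Q)\le\mathsf n(P,P')+\mathsf n(P',Q).
$$
The number of exceptional directions at round $l$ is
$$
k_l=\mathsf n(G_l,R_lC^{-1})+\mathsf n(G_l^{-1},R_lC).
$$

Fix $l$, condition on the past, and change coordinates linearly so that $G_l=I$. The covering numbers in (7) are unaffected, and we keep the notation $\phi$ and $C$ in the new coordinates. Now $k_l$ is the number of eigenvalues of $C$ outside $[1/R_l,R_l]$.

**Lemma 1 (Probing lemma).** *Let $\xi\sim\mathcal N(0,I)$, let $V$ minimize $\phi(v)+\frac12\|v-\xi\|^2$, and put $\Pi=(I+\nabla^2\phi(V))^{-1}$. Then*
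$$
\mathbf E\,\mathsf n(\Pi,\Lambda C^{1/2})+\mathbf E\,\mathsf n(I-\Pi,\Lambda C^{-1/2})\le cp/\sqrt\Lambda.
$$

Write $a=a_l\ge1$ and $R=R_l$. For $x>0$, the number $g=a^{-1}+ax/(a+x)$ satisfies
$$
g\le\frac1a+\frac{ax}{1+x},\qquad
\frac1g=\frac{a^2+ax}{a+(1+a^2)x}\le\frac1a+\frac a{1+x}.
$$
Apply these inequalities to the eigenvalues of $\widetilde H_l$. On the event $\frac12H_l\preceq\widetilde H_l\preceq2H_l$, monotonicity of the inverse and of the parallel sum gives
$$
G_{l+1}\preceq a^{-1}I+2a(I-\Pi),\qquad G_{l+1}^{-1}\preceq a^{-1}I+2a\Pi.\tag{8}
$$
If $0<\gamma\le R$, then
$$
\gamma\big(a^{-1}+2a\Lambda\gamma^{-1/2}\big)\le(1+2\Lambda)R^{3/4}\le R_{l+1}.
$$
Taking for $\gamma$ the eigenvalues of $C$, and using the first inequality of (8), we obtain
$$
\mathsf n(G_{l+1},R_{l+1}C^{-1})\le\mathsf n(I-\Pi,\Lambda C^{-1/2})+\mathsf n(I,RC^{-1}).
$$
Taking for $\gamma$ the eigenvalues of $C^{-1}$, and using the second one, we obtain
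$$
\mathsf n(G_{l+1}^{-1},R_{l+1}C)\le\mathsf n(\Pi,\Lambda C^{1/2})+\mathsf n(I,RC).
$$
Off the event above we use $k_{l+1}\le2p$. Lemma 1 then yields
$$
\mathbf Ek_{l+1}\le\mathbf Ek_l+cp/\sqrt\Lambda.\tag{9}
$$

We return to the original coordinates. We always have $a_l^{-1}G_l\preceq G_{l+1}\preceq2a_lG_l$, and $\prod_{l<J}a_l\le(3\Lambda)^J\varkappa$. Hence, for all $l\le J$,
$$
A^{-1}mI\preceq G_l\preceq AmI,\qquad A=(6\Lambda)^J\varkappa,\qquad\log A\le c\log\varkappa\log\Lambda.\tag{10}
$$

**Lemma 2 (Covering lemma).** *We have $k_0\le cp/\Lambda$. Moreover, with $\rho=31\Lambda^3$,*
$$
\log\max\big\{\mathsf N(D,\rho B_G),\ \mathsf N(B_G,\rho D)\big\}\le\omega:=cp/\Lambda+k_J\log(9A\varkappa).
$$

Since $J\le c\log\varkappa$, this lemma, (9) and (10) give
$$
\mathbf E\,\omega\le c\,p\,\frac{\log^2\varkappa\,\log\Lambda}{\sqrt\Lambda}.\tag{11}
$$

### 3.2. The chain

We now condition on $G$. One covering bound shows that the steps of (4) are small enough for the bias to be small. The other shows that they are large enough for the chain to converge quickly.

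**Lemma 3 (Envelope lemma).**

1. *If $g$ is strongly convex and $\Sigma'\succeq\Sigma\succ0$, then $Z(g_{\Sigma'})\le(\det\Sigma'/\det\Sigma)^{1/2}Z(g_\Sigma)$.*
2. *If $\mathsf N(B_G,\rho D)\le e^\omega$ and $\eta:=5(2s\rho^2)^{1/4}\le1/2$, then $Z(f_{sG^{-1}})\le e^{\omega+3\eta p}Z(f)$.*

Take $s=2h$, so that $\eta\le40/\Lambda$. The ratio of the determinants of $\boldsymbol\Sigma$ and $hI_r\otimes G^{-1}$ is $\det(I+G/(hm))\le(1+A/h)^p$. The two parts of the lemma therefore give
$$
0\le\mathcal V:=\log\frac{Z(F_{2\boldsymbol\Sigma})}{Z(F)}\le r\Big(\omega+\frac{cp}\Lambda\Big)+\frac p2\log\Big(1+\frac Ah\Big).\tag{12}
$$

**A comparison measure.** Convexity and integration by parts give $\mathbf E_\pi f\le\mathbf E_\pi[X^\top\nabla f(X)]=p$. The set $\{f\le\Lambda p\}$ thus has probability at least $1-1/\Lambda$. It is contained in $\Lambda K\subset\Lambda D$, so it is covered by at most $e^\omega$ translates of $\Lambda\rho B_G$.

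Let $S$ be its intersection with one of these translates, chosen so that $\pi(S)\ge(1-1/\Lambda)e^{-\omega}$. Put $\nu=\pi(\cdot\,|\,S)$ and $\boldsymbol\nu=\nu^{\otimes r}$. Then
$$
\mathrm{KL}(\nu|\pi)\le\omega+2/\Lambda.\tag{13}
$$
Fix $z\in S$; it satisfies $m\|z\|^2\le2\Lambda p$. By the definition of $\boldsymbol\Sigma$, every $\mathbf x\in S^r$ satisfies
$$
\|\mathbf x\|^2_{\boldsymbol\Sigma^{-1}}\le\frac1h\sum_{i=1}^r\|x_i-z\|_G^2+rm\|z\|^2\le c\,rp\,\Lambda^{18}.\tag{14}
$$

**One step.** Change coordinates on $\mathbb R^{rp}$ so that $\boldsymbol\Sigma=I$. Distances below refer to these coordinates. The evolution variational inequality for the heat flow [14, Lemma 5] states that
$$
\mathcal H(\mathbf Y_t)-\mathcal H(\boldsymbol\nu)\le\tfrac12\mathsf W_2^2(\mathbf X_{t-1},\boldsymbol\nu)-\tfrac12\mathsf W_2^2(\mathbf Y_t,\boldsymbol\nu).
$$
Strong convexity of the objective in (4) gives, for every $\mathbf z$,
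$$
F(\mathbf X_t)+\tfrac12\|\mathbf X_t-\mathbf Y_t\|^2+\tfrac12\|\mathbf X_t-\mathbf z\|^2\le F(\mathbf z)+\tfrac12\|\mathbf Y_t-\mathbf z\|^2.
$$
Take $\mathbf z\sim\boldsymbol\nu$ optimally coupled with $\mathbf Y_t$, and add the two inequalities. This gives
$$
\mathbf EF(\mathbf X_t)+\tfrac12\mathbf E\|\mathbf X_t-\mathbf Y_t\|^2+\mathcal H(\mathbf Y_t)+\log Z(F)\le b_t,\tag{15}
$$
where
$$
b_t=r\,\mathrm{KL}(\nu|\pi)+\tfrac12\mathsf W_2^2(\mathbf X_{t-1},\boldsymbol\nu)-\tfrac12\mathsf W_2^2(\mathbf X_t,\boldsymbol\nu).
$$

We use (15) twice. First, $F(\mathbf X_t)+\frac14\|\mathbf X_t-\mathbf Y_t\|^2\ge F_{2\boldsymbol\Sigma}(\mathbf Y_t)$. Nonnegativity of the Kullback–Leibler divergence gives $\mathbf EF_{2\boldsymbol\Sigma}(\mathbf Y_t)+\mathcal H(\mathbf Y_t)\ge-\log Z(F_{2\boldsymbol\Sigma})$. Therefore
$$
\mathbf E\|\mathbf X_t-\mathbf Y_t\|^2\le4(b_t+\mathcal V).\tag{16}
$$
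Second, $\mathbf Y_t=\mathbf X_t+\nabla F(\mathbf X_t)$. With $\mathbf H_t=\nabla^2F(\mathbf X_t)$, the change of variables formula gives $\mathcal H(\mathbf X_t)=\mathcal H(\mathbf Y_t)+\mathbf E\log\det(I+\mathbf H_t)$. Therefore
$$
\mathrm{KL}(\mathbf X_t\,|\,\pi^{\otimes r})\le b_t+\mathbf E\log\det(I+\mathbf H_t).\tag{17}
$$

By (10), the eigenvalues of $\mathbf H_t$ lie in $[0,2A\varkappa]$. On this interval,
$$
\log(1+x)\le\ell\,\frac x{1+x},\qquad \ell=1+\log(1+2A\varkappa).
$$
The matrix $\mathbf H_t(I+\mathbf H_t)^{-1}$ is the Jacobian of the map $\mathbf Y_t\mapsto\mathbf Y_t-\mathbf X_t$. Gaussian integration by parts in $\boldsymbol\xi_t$, the Cauchy–Schwarz inequality and (16) now yield
$$
\mathbf E\log\det(I+\mathbf H_t)\le\frac\ell{\sqrt2}\,\mathbf E\big[\boldsymbol\xi_t^\top(\mathbf Y_t-\mathbf X_t)\big]\le\ell\sqrt{2rp\,(b_t+\mathcal V)}.\tag{18}
$$

**Averaging.** The Wasserstein terms in $b_t$ telescope. By (12)–(14) and the choice of $T$ and $r$,
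$$
\frac1{rpT}\sum_{t=1}^T(b_t+\mathcal V)\le\beta:=\frac{2\omega}p+\frac{c\log\varkappa\log\Lambda}\Lambda.
$$
The particles are exchangeable, and the divergence from a product measure is superadditive. So the divergence of the first particle from $\pi$ is at most $\frac1r\mathrm{KL}(\mathbf X_t|\pi^{\otimes r})$.

Average (17) and (18) over $t$ and then over $G$, using convexity of the divergence and concavity of the square root. We obtain
$$
\frac1p\mathrm{KL}(\vartheta|\pi)\le\mathbf E\beta+\ell\sqrt{2\,\mathbf E\beta}.
$$
By (10) and (11), the right-hand side is at most $c\log^2\varkappa\,(\log\Lambda)^{3/2}\Lambda^{-1/4}$. This proves Theorem 2. ∎

## 4. Implementation by first-order methods

We now prove Theorem 1. Forming $G$ would cost $p$ gradient evaluations per Hessian, so we keep it implicit.

For a subspace $\mathcal L\subset\mathbb R^N$, let $\mathcal L^p$ be the set of $\mathbf u=(u_1,\dots,u_N)\in(\mathbb R^p)^N$ such that $(u_{1j},\dots,u_{Nj})\in\mathcal L$ for every coordinate $j$. A *program of width $N$* is a problem
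$$
\min_{\mathbf u\in\mathcal L^p}\ \sum_{i=1}^N\big\{g_i(u_i)-b_i^\top u_i\big\},\tag{19}
$$
in which each $g_i(u)$ is one of $f(z_i+u)$, $\frac12u^\top\nabla^2f(z_i)u$ or $\frac m2\|u\|^2$. The subspace $\mathcal L$ and the vectors $z_i,b_i$ are known. Because the constraint acts identically on all coordinates, the objective inherits all the smoothness constants of $f$.

**Lemma 4 (Solver lemma).** *Let $\mathbf u^*$ solve (19), and let $\varsigma\in(0,1/2)$. In each of the settings (a)–(e), one can find $\widetilde{\mathbf u}\in\mathcal L^p$ with $\mathbf E\|\widetilde{\mathbf u}-\mathbf u^*\|^2\le\varsigma^2\|\mathbf u^*\|^2$, using at most $cN^2\mathsf Q\log(\varkappa/\varsigma)$ queries in expectation.*

Call a positive definite matrix $P$ a *network of size $N$* if
$$
\|v\|_P^2=\min\Big\{\sum_{i=1}^N\|u_i\|^2_{P_i}:\ \mathbf u\in\mathcal L^p,\ \sum_{i=1}^N\alpha_iu_i=v\Big\},\tag{20}
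$$
for a known subspace $\mathcal L$ and known scalars $\alpha_i$, where each $P_i$ is $mI$ or the Hessian of $f$ at a known point.

**Lemma 5 (Network lemma).**

1. *Each $G_l$ is a network of size at most $3\cdot2^l\le c\log^3\varkappa$.*
2. *If $P$ is a network of size $N$, a vector with law $\mathcal N(0,P^{-1})$ is obtained by solving one program of width $N$ whose vectors $b_i\sim\mathcal N(0,P_i)$ are independent.*
3. *Each such $b_i$ can be generated with $\mathbb L_2$-error at most $c\varsigma\varkappa\sqrt{mp}$, using $c\,\mathsf Q\log^3(\varkappa/\varsigma)$ queries in expectation.*

**All the steps are programs.** Let $\widetilde\theta_*$ be an approximate minimizer, obtained from the program $\min_uf(\theta_0+u)$.

In (2), write $x=\widetilde\theta_*+\xi+u'$ and $x'=\widetilde\theta_*+u''$, and substitute (20) for $\|u'-u''\|^2_{G_l}$. The constraint $u'-u''=\sum_i\alpha_iu_i$ has the required form. So (2) is a program of width at most $c\log^3\varkappa$.

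In (4), write $\mathbf x=\mathbf Y_t+\mathbf w$ and use
$$
\|\mathbf w\|^2_{\boldsymbol\Sigma^{-1}}=\min\Big\{\sum_{i=1}^r\|v_i\|^2_{G/h}+m\|u_0\|^2:\ w_i=v_i+u_0/\sqrt r\Big\}.
$$
So (4) is a program of width at most $cr\log^3\varkappa$. The vector $\boldsymbol\xi_t$ consists of $r$ independent draws from $\mathcal N(0,hG^{-1})$, to which one common draw from $\mathcal N(0,I/(mr))$ is added.

**Propagation of errors.** Rescale so that $m=1$. Choose $\Lambda$ as in (5), and put $\Gamma=A\varkappa\Lambda(3+p+\kappa_2+\varepsilon_0)$. Solve every program to precision $\varsigma=\Gamma^{-c_1}$, where $c_1$ is a large universal constant. The constants $c$ below do not depend on $c_1$.

By strong convexity, the norm of the solution of (19) is at most that of the gradient of its objective at the origin. Perturbing the vectors $b_i$, or the base points of the terms $f(z_i+u)$, changes the solution by at most $\varkappa$ times the size of the perturbation. Moreover, (10) and (20) give $\|\sum_i\alpha_iu_i\|^2\le A\varkappa\|\mathbf u\|^2$ in the network of each $G_l$. It follows that $\widetilde\theta_*$, and each Gaussian vector, is computed with $\mathbb L_2$-error at most $\varsigma\Gamma^c$.

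In Stage 1, define $G_{l+1}$ by the exact Hessians at the computed points $\widetilde x,\widetilde x'$. Let $x,x'$ solve (2) exactly, with the current $G_l$ and the exact Gaussian vector. The two pairs are within $\varsigma\Gamma^c$ of each other in $\mathbb L_2$. By Markov's inequality, with probability at least $1-1/\Lambda$,
$$
M_2\big(\|\widetilde x-x\|\vee\|\widetilde x'-x'\|\big)\le1/2.
$$
Since $\nabla^2f\succeq I$, this implies $\frac12H_l\preceq\widetilde H_l\preceq2H_l$. Hence Theorem 2 and (5) apply to the exact chain (4) run with the computed metric $G$.

In Stage 2, couple the computed chain $\widetilde{\mathbf X}_t$ with that exact chain through the same Gaussian variables. The proximal map is nonexpansive for $\|\cdot\|_{\boldsymbol\Sigma^{-1}}$ and fixes $\mathbf X_0$. This norm is within a factor $\Gamma^c$ of the Euclidean one, so $\|\mathbf X_t-\mathbf X_0\|_{\mathbb L_2}\le\Gamma^c$ for $t\le T$.

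Let $e_t$ be the $\mathbb L_2$-norm of $\|\widetilde{\mathbf X}_t-\mathbf X_t\|_{\boldsymbol\Sigma^{-1}}$. The preceding estimates give
$$
e_0\le\varsigma\Gamma^c,\qquad e_t\le e_{t-1}+\varsigma\Gamma^c(1+e_{t-1}).
$$
Since $T\le\Gamma^{19}$ and $1/\varepsilon\le\Gamma$, for large $c_1$ the outputs of the two chains are within $\frac\varepsilon2\sqrt p$ of each other in $\mathbb L_2$. Together with (5), this gives the required accuracy.

Finally, the number of programs and Gaussian vectors, and all widths and sizes, are at most $(\Lambda\log\varkappa)^c$. Also,
$$
\log(\varkappa/\varsigma)\le c\log\varkappa\log\Lambda+c\log(3+p+\kappa_2+\varepsilon_0).
$$
Lemmas 4 and 5 give the announced number of queries. This proves Theorem 1. ∎

## 5. Application to posteriors of generalized linear models

Let $f(\theta)=\sum_{i=1}^ng_i(X_i^\top\theta)$, where the $g_i$ are convex with bounded second and third derivatives. Let the $X_i$ be Gaussian with covariance $I_p+\mathbf 1_p\mathbf 1_p^\top$, and let $p\le n$. We take from [13, Section 6] the normalization $m\asymp n$ and the estimates that $\varkappa_{\sf rms}$ is at most of order $p$ and $\kappa_2$ is at most polynomial in $p$.

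The complexities obtained there are $n(\varepsilon^{-2}\vee p)$ and $np/\varepsilon$ for Langevin Monte Carlo. For its stochastic-gradient version the complexity is $n+p^2/\varepsilon^2$, including the cost of the control variates. When $n\asymp p$, all three are at least quadratic in the sample size.

In setting (d), we have $\mathsf Q\lesssim n+\sqrt{np}\le2n$. For fixed $\varepsilon$, Theorem 1 thus requires only polylogarithmically many passes over the data. It makes no use of the design beyond the constants of Section 1.4.

## 6. Conclusion

When the error is measured per coordinate, strongly log-concave sampling has the same polynomial dependence on the conditioning, the dimension and the number of components as accelerated convex optimization. In the coordinate-wise and finite-sum models, the governing quantity is the square root of an average condition number. Any other solver for programs of the form (19) yields a sampler in the same way.

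Several questions remain. The degree of our polynomial in $1/\varepsilon$ is about two hundred, and a practical version of the method would need a much sharper analysis. It would also be desirable to remove the logarithm of $M_2$ from Theorem 1, since Theorem 2 does not involve it. Finally, we do not know whether the rates (b)–(e) persist at constant error in total variation. Some superpolylogarithmic overhead in the dimension is unavoidable there for general smooth potentials [31].

## 7. Postponed proofs

### 7.1. Proofs of the lemmas on the metric

**Proof of Lemma 1.** The first $p$ coordinates of a uniform point on the unit sphere of $\mathbb R^{p+2}$ are uniform on the unit ball. We may therefore write $\xi=\varrho U$, where $U$ is uniform on $B$ and $p\varrho^2\sim\chi^2_{p+2}$ is independent of $U$. Then $\mathbf E\varrho\le\sqrt3$ and $\mathbf E\varrho^{-1}\le1$. Condition on $\varrho$.

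For $\xi\in\varrho B$, comparison with $v=0$ gives $\phi(V)\le\varrho^2p/2$. By convexity, $V\in(1+\varrho^2)D$.

The map $\xi\mapsto\Lambda C^{1/2}\xi+V(\xi)$ is $C^1$. Its Jacobian $\Lambda C^{1/2}+\Pi$ is symmetric and positive definite, so the map is injective. It sends $\varrho B$ into $\varrho\Lambda E+(1+\varrho^2)D$. By (7), this set is covered by $e^{cp/t}$ translates of $(\varrho\Lambda+(1+\varrho^2)t)E$. Comparing volumes, we obtain
$$
\mathbf E\big[\det(I+\Lambda^{-1}C^{-1/2}\Pi)\,\big|\,\varrho\big]\le e^{cp/t}\Big(1+\frac{(\varrho+\varrho^{-1})\,t}\Lambda\Big)^p.
$$
The eigenvalues of $\Lambda^{-1}C^{-1/2}\Pi$ are positive, and exactly $\mathsf n(\Pi,\Lambda C^{1/2})$ of them exceed one. The determinant is thus at least $2^{\mathsf n(\Pi,\Lambda C^{1/2})}$. Jensen's inequality with $t=\sqrt\Lambda$ bounds the first expectation in the lemma.

For the second one, let $W=\xi-V=\nabla\phi(V)$, whose Jacobian is $I-\Pi$. For $v\in D$, convexity gives
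$$
W^\top v\le W^\top V+\phi(v)-\phi(V)\le\tfrac14\|\xi\|^2+p.
$$
Hence $W\in(1+\varrho^2)\,pD^\circ$. Since $pE^\circ=C^{-1/2}B$, the same argument applies to the map $\xi\mapsto\Lambda C^{-1/2}\xi+W(\xi)$, with the third covering number in (7). ∎

**Proof of Lemma 2.** We use (7) with $t=\Lambda$.

*The initial value.* Take coordinates in which $G_0=I$. Then (6) reads $2\varkappa^{-1/2}B\subset D\subset2B$, and $R_0=81\Lambda^4\varkappa$.

Suppose that $k$ eigenvalues of $C$ exceed $R_0$. Project the covering of $E$ by translates of $\Lambda D$ onto their eigenspace. A $k$-dimensional ball of radius $\sqrt{R_0p}$ is then covered by $e^{cp/\Lambda}$ balls of radius $2\Lambda\sqrt p$. Comparing volumes gives $2^k\le e^{cp/\Lambda}$.

If $k$ eigenvalues are below $1/R_0$, project instead the covering of $D$ by translates of $\Lambda E$. A ball of radius $2\sqrt{p/\varkappa}$ is covered by $e^{cp/\Lambda}$ balls of radius $\Lambda\sqrt{p/R_0}\le\sqrt{p/\varkappa}$. The same bound follows, and so $k_0\le cp/\Lambda$.

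*The covering of $D$.* Return to the original coordinates, and put $R=R_J$. The choice of $J$ gives $\sqrt R\le15\Lambda^2$. Diagonalize $G$ and $C^{-1}$ simultaneously. This produces a decomposition $v=v'+v''$, orthogonal for both forms, such that $\|v'\|_G^2\le R\|v'\|^2_{C^{-1}}$ and $v''$ lies in a fixed subspace of dimension at most $k_J$.

Cover $D$ by $e^{cp/\Lambda}$ translates of $\Lambda E$. The difference $v$ of two points of $D$ in the same translate belongs to $2\Lambda E\cap2D$. By (6) and (10),
$$
v'\in2\Lambda\sqrt R\,B_G,\qquad v''\in4\sqrt A\,B_G.
$$
The possible values of $v''$ are covered by $(1+8\sqrt A)^{k_J}$ translates of $B_G$. Since $2\Lambda\sqrt R+1\le\rho$, this bounds $\mathsf N(D,\rho B_G)$.

*The covering of $B_G$.* Use the analogous decomposition with $\|v'\|^2_{C^{-1}}\le R\|v'\|_G^2$. Its exceptional subspace has dimension $\mathsf n(G^{-1},RC)\le k_J$.

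If $v\in B_G$, then $v'\in\sqrt RE$, and this set is covered by $e^{cp/\Lambda}$ translates of $\Lambda\sqrt RD$. By (6) and (10), $2(A\varkappa)^{-1/2}B_G\subset D$. So the possible values of $v''\in B_G$ are covered by $(1+\sqrt{A\varkappa})^{k_J}$ translates of $D$. Since $\Lambda\sqrt R+1\le\rho$, the lemma follows. ∎

### 7.2. Proof of the envelope lemma

**Proof of Lemma 3.** *First claim.* Since $Z(g_{\Sigma'})$ is nondecreasing in $\Sigma'$, a limiting argument allows us to assume $P=\Sigma'-\Sigma\succ0$. Let $d$ be the dimension. For fixed $y$, the function $z\mapsto g_\Sigma(z)+\frac12\|z-y\|^2_{P^{-1}}$ has minimum $g_{\Sigma'}(y)$ and is smooth with Hessian at most $\Sigma^{-1}+P^{-1}$. Hence
$$
\int e^{-g_\Sigma(z)-\frac12\|z-y\|^2_{P^{-1}}}\,dz\ge e^{-g_{\Sigma'}(y)}\,(2\pi)^{d/2}\det(\Sigma^{-1}+P^{-1})^{-1/2}.
$$
Integrating over $y$ gives the claim.

*Second claim.* Write $Z=Z(f)$, and recall that $f\ge0$. We first show that
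$$
\int\sup_{w\in K}e^{-f(y+\sigma w)}\,dy\le e^{3\sqrt\sigma p}Z\qquad\text{for all }\sigma>0.\tag{21}
$$
Put $t=\sqrt\sigma$, $a=t/(1+t)$ and $b=1-a$. The function $\Phi(y)=\int e^{-f(y+tu)-f(u)}\,du$ has integral $Z^2$.

Fix $y$ and $w\in K$, and let $x=y+\sigma w$. In the integral defining $\Phi(by)$, substitute $u=aw+bz$. Then $by+tu=bx+az$, and convexity gives
$$
\Phi(by)\ge b^p\int e^{-bf(x)-af(w)-f(z)}\,dz\ge b^p\,Z\,e^{-f(x)-ap}.
$$
Take the supremum over $w$ and integrate over $y$. The left-hand side of (21) is at most $e^{ap}b^{-2p}Z\le e^{3tp}Z$, as claimed.

Next, let $w,w'\in K$ and $x=y-\sigma(w'-w)$. With $\sigma'=\sigma/(1+\sigma)$, convexity gives
$$
f\Big(\frac y{1+\sigma}+\sigma'w\Big)=f\Big(\frac{x+\sigma w'}{1+\sigma}\Big)\le f(x)+\sigma'p.
$$
We have $D\subset K-K$, $\sigma'\le\sqrt\sigma$ and $\log(1+\sigma)\le\sqrt\sigma$. So (21) implies
$$
\int\sup_{v\in\sigma D}e^{-f(y-v)}\,dy\le e^{\sigma'p}(1+\sigma)^pe^{3\sqrt{\sigma'}p}Z\le e^{5\sqrt\sigma p}Z.\tag{22}
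$$

Finally,
$$
e^{-f_{sG^{-1}}(y)}=\sup_ve^{-f(y-v)-\|v\|_G^2/(2s)}\le\int_0^\infty e^{-u}\sup_{v\in\sqrt{2su/p}\,B_G}e^{-f(y-v)}\,du.
$$
Cover the ellipsoid in the last supremum by at most $e^\omega$ translates of $\rho\sqrt{2su/p}\,D$, integrate over $y$, and apply (22). Since $p^{3/4}u^{1/4}\le p+u$, we obtain
$$
Z(f_{sG^{-1}})\le e^\omega Z\int_0^\infty e^{-u+\eta(p+u)}\,du=\frac{e^{\omega+\eta p}}{1-\eta}\,Z\le e^{\omega+3\eta p}Z.\qquad∎
$$

### 7.3. Proofs of the lemmas on the implementation

**Proof of Lemma 4.** Let the columns of $O$ form an orthonormal basis of $\mathcal L$. Parametrize $\mathcal L^p$ isometrically by $O\otimes I_p$, and let $\Psi$ be the objective in these coordinates. It is $m$-strongly convex and $M_\infty$-smooth.

The number $d_0=\|\nabla\Psi(0)\|/m$ is computed from at most $N$ gradients of $f$, and $\|\mathbf u^*\|\le d_0\le\varkappa\|\mathbf u^*\|$. In every setting, a full gradient of $f$ costs at most $\mathsf Q$ queries.

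We first remove the Hessians. Replace each term $\frac12u^\top\nabla^2f(z)u$ by
$$
\delta^{-2}\big\{f(z+\delta u)-f(z)-\delta\nabla f(z)^\top u\big\},\qquad\text{where }\delta>0,\ \ \delta M_2d_0\le\varsigma m.
$$
This changes the gradient of the term by at most $\delta M_2\|u\|^2/2$. By strong convexity, it moves the solution by at most $\varsigma\|\mathbf u^*\|/2$. We keep the name $\Psi$ for the new objective.

Each nonlinear term of $\Psi$ is now either $\frac m2\|u\|^2$ or of the form $\delta^{-2}f(z+\delta u)$, with $\delta=1$ allowed. The Hessian of the latter is $\nabla^2f(z+\delta u)$. Therefore $\Psi$ has the following properties.

* It is $m$-strongly convex and $M_\infty$-smooth, in dimension at most $Np$.
* Its second derivative in the coordinate $(k,j)$ is at most $\sum_iO_{ik}^2M_j=M_j$.
* In the finite-sum case, $\Psi=\sum_{i=1}^n\Psi_i$, where $\Psi_i$ is $L_i$-smooth, and is convex if $f_i$ is. To define $\Psi_i$, replace $f$ by $f_i$ in the terms $\delta^{-2}f(z+\delta u)$, and multiply the remaining terms by $L_i/\sum_kL_k$. The smoothness bound uses $m\le\sum_kL_k$.
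* A gradient, partial derivative or component gradient of $\Psi$ costs at most $N$ queries of the same kind to $f$.

Each of the following methods, started at the origin, reduces the expected objective gap by a factor $\epsilon$ using $O(\mathsf Q'\log(1/\epsilon))$ queries to $\Psi$ in expectation.

* (a) Accelerated gradient descent [23] has $\mathsf Q'=\sqrt{\varkappa_\infty}$.
* (b) The center of gravity method [8, Section 2.1], run on the ball of radius $d_0$, has $\mathsf Q'=Np$. Returning the queried point with the smallest gradient, and measuring the gap against the range of $\Psi$ on this ball, costs only a power of $\varkappa$ in $\epsilon$.
* (c) Accelerated coordinate descent with nonuniform sampling [2] has $\mathsf Q'=N\sum_j\sqrt{M_j/m}$.
* (d), (e) For an $m$-strongly convex average of $n'$ functions that are $L$-smooth, one has $\mathsf Q'=n'+\sqrt{n'L/m}$ if they are convex [21], and $\mathsf Q'=n'+(n')^{3/4}\sqrt{L/m}$ in general [1]. Splitting $\Psi_i$ into $\lceil nL_i/\sum_kL_k\rceil$ equal parts writes $\Psi$ as such an average, with $n'\le2n$ and $L\le2\sum_kL_k$.

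In all cases $\mathsf Q'\le cN\mathsf Q$. Taking $\epsilon=(\varsigma/\varkappa)^c$ and using strong convexity completes the proof. ∎

**Proof of Lemma 5.** *First claim.* The matrices $mI$ and $\nabla^2f(z)$ are networks of size one. Multiplying a network by $s>0$ amounts to dividing $\alpha$ by $\sqrt s$.

Consider two networks with data $(\mathcal L,\alpha)$ and $(\mathcal L',\alpha')$. Their parallel sum is represented by $\mathcal L\times\mathcal L'$ and $(\alpha,\alpha')$. Their sum is represented by $\{(u,u')\in\mathcal L\times\mathcal L':\alpha^\top u=\alpha'^\top u'\}$ and $(\alpha,0)$. In both cases the sizes add.

By (3), the size $N_l$ of $G_l$ satisfies $N_{l+1}=2N_l+2$, with $N_0=1$. Hence $N_l\le3\cdot2^l$. Finally, $2^J\le2\log^3\varkappa$, because $\log2/\log(4/3)<3$.

*Second claim.* Let $\mathbf u$ minimize $\sum_i\{\frac12\|u_i\|^2_{P_i}-b_i^\top u_i\}$ over $\mathcal L^p$. Let $\mathbf P$ be the restriction of the form $\sum_i\|u_i\|^2_{P_i}$ to $\mathcal L^p$. The projection of $(b_i)_{i\le N}$ onto $\mathcal L^p$ has covariance $\mathbf P$, so $\mathbf u\sim\mathcal N(0,\mathbf P^{-1})$.

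The precision of a linear image of a Gaussian vector is obtained by partial minimization. By (20), $\sum_i\alpha_iu_i$ therefore has law $\mathcal N(0,P^{-1})$.

*Third claim.* Only the case $P_i=H=\nabla^2f(z)$ needs an argument. We compute $b_i=H\cdot H^{-1/2}\zeta$, with $\zeta\sim\mathcal N(0,I)$. For $\lambda>0$,
$$
\lambda^{-1/2}=\frac2\pi\int_{\mathbb R}\frac{e^s\,ds}{\lambda+e^{2s}}=\frac1{\pi\sqrt\lambda}\int_{\mathbb R}\operatorname{sech}\Big(s-\tfrac12\log\lambda\Big)\,ds.
$$
By Poisson summation, the trapezoidal rule with mesh $t$ has relative error at most $2\sum_{k\ge1}\operatorname{sech}(\pi^2k/t)$, uniformly in $\lambda$. Take $1/t=c\log(1/\varsigma)$ and discard the exponentially small tails. This gives $c\log^2(\varkappa/\varsigma)$ pairs of positive numbers $(w_k,t_k)$ such that $\sum_kw_k/(\lambda+t_k)$ approximates $\lambda^{-1/2}$ with relative error $\varsigma$ on $[m,M_\infty]$.

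The vector $(H+t_kI)^{-1}\zeta$ is the first component of the solution of a program of width two. Its terms are $\frac12u^\top Hu-\zeta^\top u$ and $\frac m2\|u\|^2$, and $\mathcal L$ is spanned by $(1,\sqrt{t_k/m})$.

Solve these programs by Lemma 4. Since $\sum_kw_k/(m+t_k)\le2/\sqrt m$, we obtain $H^{-1/2}\zeta$ with $\mathbb L_2$-error at most $3\varsigma\sqrt{p/m}$. The final multiplication by $H$ is performed, to any prescribed relative accuracy, by a finite difference of two gradients. ∎
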